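\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\theoremstyle{definition}
\newtheorem{oss}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{{\large\textbf{A SHORT PROOF OF UNIQUENESS FOR NONLOCAL\\
CAHN-HILLIARD-NAVIER-STOKES SYSTEMS IN THE PLANE}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the two-dimensional Navier-Stokes equations with constant
viscosity, coupled with a nonlocal Cahn-Hilliard equation. Frigeri, Gal and
Grasselli proved that weak solutions of this system are unique and depend
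continuously on the data. We give a shorter proof of their theorem. The
capillary force is written as a single quadratic term and bounded by one
H\"older inequality. The transport term is reduced to the trilinear form of the
Navier-Stokes equations, up to a harmonic remainder which is controlled by the
no-slip condition. The same computation covers regular potentials, singular
potentials and degenerate mobilities. It uses no regularity theory for the
Neumann problem, and it is valid in every bounded Lipschitz domain.
\end{abstract}

\section{Introduction}

The papers \cite{CFG,FG,FGR} develop the existence theory for the system
\begin{align}
&u_t-\nu\Delta u+(u\cdot\nabla)u+\nabla\pi=\mu\nabla\varphi+h,
\qquad \dv u=0,\label{sy1}\\
&\varphi_t+u\cdot\nabla\varphi=\dv(m(\varphi)\nabla\mu),\label{sy2}\\
&\mu=a\varphi-J\ast\varphi+F'(\varphi),\label{sy3}
\end{align}
which we consider in a bounded domain $\Omega\subset\R^2$. It is a diffuse
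interface model for two incompressible fluids of equal density. The unknowns are
the velocity $u$, the pressure $\pi$, the relative concentration $\varphi$ and
the chemical potential $\mu$. The constant viscosity $\nu>0$, the mobility $m$,
the potential $F$, the interaction kernel $J$ and the force $h$ are given, and
\[
(J\ast\varphi)(x):=\int_\Omega J(x-y)\varphi(y)\,dy,\qquad a:=J\ast1 .
\]

Global weak solutions were constructed in \cite{CFG} for regular potentials, in
\cite{FG} for singular potentials and in \cite{FGR} for degenerate mobilities.
Their uniqueness is due to Frigeri, Gal and Grasselli
\cite[Theorems 2--4]{FGG}, who also obtained continuous dependence estimates.
Singular potentials were revisited in \cite{GGG}, and estimates in dual norms for
strong solutions with variable viscosity are proved in \cite{GGGP} for domains of
class $C^2$.

In \cite{FGG} the equations for the difference $[u,\varphi]$ of two solutions are
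tested with $u$ and with the solution $\psi$ of the Neumann problem
$-\Delta\psi=\varphi-\ov\varphi$. The capillary force $\mu\nabla\varphi$ then
produces three terms, each with its own interpolation estimate. The convolution
in $\mu$ is treated with fractional powers of the Neumann Laplacian, and the
transport term with the $H^2$ estimate for $\psi$ up to the boundary. For
degenerate mobilities the estimates on \eqref{sy2} are carried out a second time.

Our aim is a simpler proof of these three theorems. We keep the test functions
of \cite{FGG}, as well as the idea of moving $F'(\varphi)\nabla\varphi$ into the
pressure. The simplification comes from two observations. First, up to a
gradient, the whole capillary force is
\[
-\frac12\int_\Omega\big(\varphi(x)-\varphi(y)\big)^2\,\nabla J(x-y)\,dy,
\]
so one H\"older inequality controls it. Second, for a divergence-free field $v$
which vanishes on $\partial\Omega$, the transport term obeys the same kind of
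bound as the inertial term of the Navier-Stokes equations:
\[
\Big|\int_\Omega\varphi\,v\cdot\nabla\psi\Big|
\le C\|\nabla v\|_{L^2}\|\varphi\|_{L^2}\|\nabla\psi\|_{L^2}.
\]
Here the mean value property and Hardy's inequality take the place of boundary
regularity for $\psi$. After this, three one-line estimates reduce the theorem to
the Gronwall argument of Lions and Prodi \cite{LP}. They are made once and serve
in all three cases.

The system is supplemented with the conditions
\begin{align}
&u=0,\quad m(\varphi)\nabla\mu\cdot n=0\quad\text{on }\partial\Omega\times(0,T),
\label{sy4}\\
&u(0)=u_0,\quad\varphi(0)=\varphi_0\quad\text{in }\Omega.\label{sy5}
\end{align}

Section~\ref{Sec2} fixes the setting and proves the two observations.
Section~\ref{Sec3} contains the uniqueness theorems, and Section~\ref{Sec4}
comments on the scope of the argument.

\section{Functional setup and preliminary lemmas}\label{Sec2}

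Throughout, $\Omega\subset\R^2$ is a bounded Lipschitz domain. Let
$H:=L^2(\Omega)$ and $V:=H^1(\Omega)$. Let $\mathcal V$ be the space of
divergence-free fields in $C_0^\infty(\Omega)^2$, and let $G_{div}$ and $V_{div}$
be its closures in $L^2(\Omega)^2$ and $H^1_0(\Omega)^2$. Then
$V_{div}=\{v\in H^1_0(\Omega)^2:\dv v=0\}$ (see \cite[Chapter I]{T}). We write
$\|\cdot\|$ and $(\cdot,\cdot)$ for $L^2$ norms and scalar products, and
$\langle\cdot,\cdot\rangle$ for duality pairings. The norm of $V_{div}$ is
$\|\nabla v\|$. The form
\[
b(u,v,w):=\int_\Omega(u\cdot\nabla)v\cdot w
\]
satisfies $b(u,v,v)=0$ for $u,v\in V_{div}$. The letter $C$ denotes constants
which depend only on $\Omega$, $\nu$, $J$, $F$ and $m$.

For $f\in V'$ set $\ov f:=|\Omega|^{-1}\langle f,1\rangle$. By the Riesz theorem
and the Poincar\'e-Wirtinger inequality, there is a unique $\N f\in V$ with zero
mean such that
\begin{equation}\label{N}
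(\nabla\N f,\nabla\zeta)=\langle f,\zeta\rangle-|\Omega|\,\ov f\;\ov\zeta,
\qquad\forall\zeta\in V.
\end{equation}
The operator $\N:V'\to V$ is linear and bounded, and \eqref{N} shows that
$\|\nabla\N f\|^2+|\ov f|^2$ is equivalent to $\|f\|_{V'}^2$.

We use the inequalities of Ladyzhenskaya \cite[Chapter III]{T} and of Hardy
\cite[Section 1.4.4]{Gr}:
\begin{align}
\|f\|_{L^4}^2&\le C\|f\|\|\nabla f\|,&&\forall f\in H^1(\R^2),\label{Lad}\\
\|f/\delta\|&\le C\|\nabla f\|,&&\forall f\in H^1_0(\Omega),\label{Hardy}
\end{align}
where $\delta(x):=\operatorname{dist}(x,\partial\Omega)$. By extension,
\eqref{Lad} holds in $H^1_0(\Omega)$, and it holds in $V$ if $\|\nabla f\|$ is
replaced by $\|f\|_V$.

For a regular potential we make the assumptions of \cite[Theorem 2]{FGG}, except
that $F''$ need not be locally Lipschitz.

\begin{description}
\item[(H1)] $J\in W^{1,1}(\R^2)$ is even, and $a\ge0$ in $\Omega$.
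\item[(H2)] $m\equiv1$.
\item[(H3)] $F\in C^2(\R)$, and $F''(s)+a(x)\ge c_0>0$ for all $s$ and a.e. $x$.
\item[(H4)] $F''(s)+a(x)\ge c_1|s|^{2q}-c_2$ for all $s$ and a.e. $x$, with
$c_1,c_2,q>0$.
\item[(H5)] $|F'(s)|^r\le c_3|F(s)|+c_4$ for all $s$, with $c_3>0$, $c_4\ge0$ and
$r\in(1,2]$.
\end{description}

By (H1), the map $f\mapsto J\ast f$ is bounded from $L^p(\Omega)$ to
$W^{1,p}(\Omega)$ for $1\le p\le\infty$. In particular,
$a\in W^{1,\infty}(\Omega)$.

\begin{defn}\label{def}
Let $m\equiv1$ and $h\in L^2(0,T;V_{div}')$. A pair $z=[u,\varphi]$ is a weak
solution of \eqref{sy1}--\eqref{sy5} if
\begin{equation}\label{reg}
u\in L^2(0,T;V_{div})\cap H^1(0,T;V_{div}'),\qquad
\varphi\in L^2(0,T;V)\cap H^1(0,T;V'),
\end{equation}
the function $\mu$ given by \eqref{sy3} belongs to $L^2(0,T;V)$, \eqref{sy5}
holds, and
\begin{align}
&\langle u_t,v\rangle+\nu(\nabla u,\nabla v)+b(u,u,v)
=-(\varphi\nabla\mu,v)+\langle h,v\rangle,\label{wNS}\\
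&\langle\varphi_t,\zeta\rangle+(\nabla\mu,\nabla\zeta)=(\varphi u,\nabla\zeta),
\label{wCH}
\end{align}
for all $v\in V_{div}$, all $\zeta\in V$ and a.e. $t\in(0,T)$.
\end{defn}

It follows from \eqref{reg} that $u\in C([0,T];G_{div})$,
$\varphi\in C([0,T];H)$ and $\frac{d}{dt}\|u\|^2=2\langle u_t,u\rangle$ (see
\cite[Chapter III]{T}). Hence $\varphi\in L^4(0,T;L^4(\Omega))$ by
Ladyzhenskaya's inequality. The choice $\zeta=1$ shows that $\ov\varphi$ is
constant in time. The energy of $z$ is
\[
\E(z):=\frac12\|u\|^2
+\frac14\int_\Omega\int_\Omega J(x-y)\big(\varphi(x)-\varphi(y)\big)^2dxdy
+\int_\Omega F(\varphi).
\]
We recall the existence result of Colli, Frigeri and Grasselli
\cite[Theorem 1, Corollaries 1 and 2]{CFG}.

\begin{thm}\label{exist}
Let $\partial\Omega$ be sufficiently smooth and assume (H1)--(H5). For every
$z_0=[u_0,\varphi_0]\in G_{div}\times H$ with $F(\varphi_0)\in L^1(\Omega)$ and
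every $h\in L^2(0,T;V_{div}')$, there is a weak solution such that
\begin{equation}\label{ei}
\E(z(t))+\int_0^t\big(\nu\|\nabla u\|^2+\|\nabla\mu\|^2\big)d\tau
\le\E(z_0)+\int_0^t\langle h,u\rangle\,d\tau,\qquad\forall t\in[0,T].
\end{equation}
\end{thm}

The first lemma concerns the capillary force. For $f,g\in V$ and $v\in V_{div}$,
define
\[
k(f,g,v):=-\frac12\int_\Omega\int_\Omega\big(f(x)-f(y)\big)\big(g(x)-g(y)\big)\,
\nabla J(x-y)\cdot v(x)\,dxdy .
\]
This trilinear form is symmetric in $f$ and $g$. Both marginals of the measure
$|\nabla J(x-y)|\,dxdy$ have density at most $\|\nabla J\|_{L^1}$, so H\"older's
inequality for this measure gives
\begin{equation}\label{kest}
|k(f,g,v)|\le2\|\nabla J\|_{L^1}\|f\|\,\|g\|_{L^4}\|v\|_{L^4}.
\end{equation}

\begin{lem}\label{force}
Assume (H1), and let $\varphi\in V$ and $v\in V_{div}$. Then
\begin{equation}\label{k1}
\big((a\varphi-J\ast\varphi)\nabla\varphi,v\big)=k(\varphi,\varphi,v).
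\end{equation}
If $\varphi$ takes its values in an open interval $I$, $F\in C^1(I)$, and the
function $\mu$ in \eqref{sy3} belongs to $V$, then also
$-(\varphi\nabla\mu,v)=k(\varphi,\varphi,v)$.
\end{lem}

\begin{proof}
By density we may take $v\in\mathcal V$ and, in \eqref{k1}, $J$ smooth. The
left-hand side of \eqref{k1} equals
\[
\frac12\int_\Omega\int_\Omega J(x-y)\,v(x)\cdot
\nabla_x\big(\varphi(x)-\varphi(y)\big)^2\,dxdy,
\]
and an integration by parts in $x$ gives \eqref{k1}. Since
$-(\varphi\nabla\mu,v)=(\mu\nabla\varphi,v)$, it remains to check that
$(F'(\varphi)\nabla\varphi,v)=0$. For a cutoff $\chi\in C_c(I;[0,1])$, the field
$(\chi F')(\varphi)\nabla\varphi$ is a gradient, so it is orthogonal to $v$. As
$F'(\varphi)\in H$, we can let $\chi\to1$ by dominated convergence.
\end{proof}

The second lemma concerns the transport term. Its proof combines two classical
devices: the splitting of a potential into a whole-space part and a harmonic
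part, and the identity which gives the capillary stress of the local model its
divergence form.

\begin{lem}\label{transport}
For all $f\in V$ and $v\in V_{div}$,
\[
|(fv,\nabla\N f)|\le C\|\nabla v\|\,\|f\|\,\|\nabla\N f\| .
\]
\end{lem}

\begin{proof}
Set $w:=\nabla\N f$. We may take $v\in\mathcal V$ by density, and $\ov f=0$
because $(v,w)=0$ and $\|f-\ov f\|\le\|f\|$. Extend $f$ and $w$ by zero. Then
\eqref{N} says that $-\dv w=f$ in all of $\R^2$. Let $p$ be the orthogonal
projection of $w$ onto the curl-free fields of $L^2(\R^2)^2$, that is,
$\hat p=|\xi|^{-2}(\xi\cdot\hat w)\xi$. Then $-\dv p=f$ and, by Plancherel's
theorem, the norms over $\R^2$ satisfy
\[
\|p\|^2+\|w-p\|^2=\|w\|^2,\qquad\|\nabla p\|=\|f\| .
\]
Since $(p\cdot\nabla)p=\frac12\nabla|p|^2$ is orthogonal to $v$, an integration by
parts and \eqref{Lad} give
\[
|(fv,p)|=|b(p,v,p)|\le\|\nabla v\|\|p\|_{L^4}^2\le C\|\nabla v\|\|f\|\|w\| .
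\]
The field $w-p$ has zero divergence and zero curl in $\Omega$, so it is harmonic
there. The mean value property on the disc with center $x$ and radius $\delta(x)$
yields $|(w-p)(x)|\le\|w\|/\delta(x)$. Hence, by \eqref{Hardy},
\[
|(fv,w-p)|\le\|f\|\|v/\delta\|\|w\|\le C\|\nabla v\|\|f\|\|w\| .\qedhere
\]
\end{proof}

\section{Uniqueness of weak solutions}\label{Sec3}

In this section $z_i=[u_i,\varphi_i]$, $i=1,2$, are two weak solutions on $[0,T]$
with initial data $z_{0i}=[u_{0i},\varphi_{0i}]$ and forces
$h_i\in L^2(0,T;V_{div}')$. We set
\[
u:=u_2-u_1,\qquad\varphi:=\varphi_2-\varphi_1,\qquad h:=h_2-h_1,
\]
so that $\ov\varphi=\ov{\varphi_{02}}-\ov{\varphi_{01}}$ at all times. With a
sufficiently large $C$, we also set
\[
\gamma:=1+\|\nabla u_1\|+\|\varphi_1\|_{L^4}^2+\|\varphi_2\|_{L^4}^2\in L^2(0,T),
\qquad\Lambda(t):=C\exp\Big(C\int_0^t\gamma^2\,d\tau\Big).
\]
The letter $Q$ stands for a continuous nondecreasing function of the quantities
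$\E(z_{0i})$ and $\|h_i\|_{L^2(0,t;V_{div}')}$, $i=1,2$.

\subsection{Regular potential and constant mobility}

Let $\beta(x,s):=a(x)s+F'(s)$ and $\beta_i:=\beta(\cdot,\varphi_i)$. Note that
$\beta_i=\mu_i+J\ast\varphi_i\in L^2(0,T;V)$. We can now state the main theorem.

\begin{thm}\label{main}
Assume (H1)--(H3). Then, for all $t\in[0,T]$,
\begin{align}
&\|u(t)\|^2+\|\varphi(t)\|_{V'}^2
+\int_0^t\big(\nu\|\nabla u\|^2+c_0\|\varphi\|^2\big)d\tau\notag\\
&\qquad\le\Lambda(t)\Big(\|u(0)\|^2+\|\varphi(0)\|_{V'}^2
+\|h\|_{L^2(0,t;V_{div}')}^2+|\ov\varphi|\,R(t)\Big),\label{cd}
\end{align}
where $R(t):=\int_0^t|\ov{\beta_2}-\ov{\beta_1}|\,d\tau<\infty$. In particular, a
weak solution is uniquely determined by its initial datum and its force.

If (H4) and (H5) also hold, and both solutions have finite initial energy and
satisfy \eqref{ei}, as do those of Theorem~\ref{exist}, then $R(t)\le tQ$.
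\end{thm}

\begin{proof}
As in \cite[Definition 1]{CFG}, we separate the monotone part of the chemical
potential by writing $\nabla\mu_i=\nabla\beta_i+G_i$, with
$G_i:=-\nabla J\ast\varphi_i$. By Lemma~\ref{force}, the equations become
\begin{align}
&\langle\partial_tu_i,v\rangle+\nu(\nabla u_i,\nabla v)+b(u_i,u_i,v)
=k(\varphi_i,\varphi_i,v)+\langle h_i,v\rangle,\label{NS}\\
&\langle\partial_t\varphi_i,\zeta\rangle+(\nabla\beta_i+G_i,\nabla\zeta)
=(\varphi_iu_i,\nabla\zeta).\label{CH}
\end{align}
Moreover, (H3) and (H1) give
\begin{equation}\label{str}
(\beta_2-\beta_1,\varphi)\ge c_0\|\varphi\|^2,\qquad\|G_2-G_1\|\le C\|\varphi\| .
\end{equation}
We derive \eqref{cd} from \eqref{reg} and \eqref{NS}--\eqref{str} alone.

Put $\psi:=\N\varphi\in H^1(0,T;V)$ and define $X,Y\ge0$ by
\[
X^2:=\|u\|^2+\|\nabla\psi\|^2+|\ov\varphi|^2,\qquad
Y^2:=\nu\|\nabla u\|^2+c_0\|\varphi\|^2 .
\]
By \eqref{N} and \eqref{str},
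\[
\langle\varphi_t,\psi\rangle=\frac12\frac{d}{dt}\|\nabla\psi\|^2,\qquad
\big(\nabla(\beta_2-\beta_1),\nabla\psi\big)
\ge c_0\|\varphi\|^2-|\Omega|\,\ov\varphi\,(\ov{\beta_2}-\ov{\beta_1}).
\]
Subtract the equations for the two solutions, take $v=u$ and $\zeta=\psi$, and
add. This gives
\begin{align}
\frac12\frac{d}{dt}X^2+Y^2\le{}&(\varphi u_1,\nabla\psi)-b(u,u_1,u)
+(\varphi_2u+G_1-G_2,\nabla\psi)\notag\\
&+k(\varphi,\varphi_1+\varphi_2,u)+\langle h,u\rangle
+|\Omega|\,\ov\varphi\,(\ov{\beta_2}-\ov{\beta_1}).\label{diff}
\end{align}
We have $\|u\|_{L^4}^2\le CXY$ by \eqref{Lad}, and $\|u\|_{L^4}\le CY$ by the
Sobolev embedding. Therefore Lemma~\ref{transport}, \eqref{str} and \eqref{kest}
yield, in this order,
\begin{align*}
|(\varphi u_1,\nabla\psi)|+|b(u,u_1,u)|
&\le C\|\nabla u_1\|\big(\|\varphi\|\|\nabla\psi\|+\|u\|_{L^4}^2\big)
\le C\gamma XY,\\
|(\varphi_2u+G_1-G_2,\nabla\psi)|
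&\le\big(\|\varphi_2\|_{L^4}\|u\|_{L^4}+C\|\varphi\|\big)X\le C\gamma XY,\\
|k(\varphi,\varphi_1+\varphi_2,u)|
&\le CY\gamma^{1/2}\|u\|_{L^4}\le\tfrac14Y^2+C\gamma XY .
\end{align*}
Since $C\gamma XY+\langle h,u\rangle
\le\frac14Y^2+C\gamma^2X^2+C\|h\|_{V_{div}'}^2$, we arrive at
\[
\frac{d}{dt}X^2+Y^2\le C\gamma^2X^2+C\|h\|_{V_{div}'}^2
+C|\ov\varphi|\,|\ov{\beta_2}-\ov{\beta_1}| .
\]
Gronwall's lemma, applied to $X^2+\int_0^tY^2d\tau$, proves \eqref{cd}, because
$X^2$ is equivalent to $\|u\|^2+\|\varphi\|_{V'}^2$.

For the last assertion, note that $F$ grows faster than quadratically by (H4).
Hence $\int_\Omega|F(\varphi_i)|\le2\E(z_i)+C$ and, using (H5) as well,
$|\beta_i|\le C(1+|F(\varphi_i)|)$. By \eqref{ei} and Young's inequality,
\begin{equation}\label{eb}
\E(z_i(t))+\int_0^t\|\nabla\mu_i\|^2d\tau
\le\E(z_{0i})+\frac1{4\nu}\|h_i\|_{L^2(0,t;V_{div}')}^2 .
\end{equation}
Thus $|\ov{\beta_i}|\le Q$ on $[0,t]$, and $R(t)\le tQ$.
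\end{proof}

\begin{oss}
Theorem~\ref{main} contains \cite[Theorem 2]{FGG}. In the notation used there, one
can take $\Lambda_0=\Lambda_2=\Lambda$ and $\Lambda_1(t)=t\Lambda(t)$.
\end{oss}

\subsection{Singular potential and constant mobility}

Suppose now that $F$ is defined on $(-1,1)$, and replace (H3) by

\begin{description}
\item[(S)] $F\in C^2(-1,1)$, and $F''(s)+a(x)\ge c_0>0$ for all $s\in(-1,1)$ and
a.e. $x$.
\end{description}

Weak solutions are as in Definition~\ref{def}, with $|\varphi|<1$ almost
everywhere. Solutions which satisfy \eqref{ei} are constructed in
\cite[Theorem 1]{FG}. The hypotheses made there, which are also those of
\cite[Theorem 3]{FGG}, imply (H1) and (S). Hence the next statement contains
\cite[Theorem 3]{FGG}.

\begin{thm}\label{sing}
Assume (H1), (H2) and (S). Then \eqref{cd} holds, and weak solutions are unique.
If both solutions have finite initial energy and satisfy \eqref{ei}, and
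$|\ov{\varphi_{0i}}|\le\eta<1$, then $R(t)\le(t+\sqrt t\,)Q$, where $Q$ also
depends on $\eta$.
\end{thm}

\begin{proof}
Lemma~\ref{force} applies with $I=(-1,1)$. So \eqref{NS}--\eqref{str} hold as
before, and \eqref{cd} follows. To bound $R$ we use a variant of an argument of
Kenmochi, Niezg\'odka and Paw\l ow \cite{KNP} (see also \cite{FG}). Let
$\theta:=(1-\eta)/2$ and $s_\pm:=\ov{\varphi_i}\pm\theta$, so that
$|s_\pm|\le1-\theta$ and $|\beta(\cdot,s_\pm)|\le C_\eta$. Integrating the
inequality $(\beta_i-\beta(\cdot,s_\pm))(\varphi_i-s_\pm)\ge0$ over $\Omega$, we
find
\[
\pm\theta|\Omega|\,\ov{\beta_i}\le(\beta_i-\ov{\beta_i},\varphi_i)+C_\eta
\le C\|\nabla\beta_i\|+C_\eta\le C\|\nabla\mu_i\|+C_\eta .
\]
By (S), $F$ is bounded from below, and therefore so is $\E$. Thus \eqref{eb} gives
$\int_0^t\|\nabla\mu_i\|\,d\tau\le\sqrt t\,Q$, and the bound on $R$ follows.
\end{proof}

\subsection{Singular potential and degenerate mobility}

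Finally, we allow $m$ to vanish at $\pm1$ and assume

\begin{description}
\item[(D)] $m\in C^1([-1,1])$, $F\in C^2(-1,1)$, the product $mF''$ extends
continuously to $[-1,1]$, and $m(s)(F''(s)+a(x))\ge c_0>0$ for all $s\in(-1,1)$
and a.e. $x$.
\end{description}

The hypotheses of \cite[Theorem 4]{FGG} imply (D). Indeed, they include the same
regularity conditions, $m\ge0$, and a splitting $F=F_1+F_2$ with
$mF_1''\ge\alpha_0>0$ and $\rho F_1''+F_2''+a\ge0$ for some $\rho\in[0,1)$. So one
can take $c_0=(1-\rho)\alpha_0$.

In this case the weak formulation does not involve $\mu$ (see \cite{FGR}, where
existence is proved, and \cite[Definition 1]{FGG}). Each solution $z_i$ satisfies
\eqref{reg}, the initial conditions, the bound $|\varphi_i|\le1$, and
\begin{align*}
&\langle\partial_tu_i,v\rangle+\nu(\nabla u_i,\nabla v)+b(u_i,u_i,v)
=\big((a\varphi_i-J\ast\varphi_i)\nabla\varphi_i,v\big)+\langle h_i,v\rangle,\\
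&\langle\partial_t\varphi_i,\zeta\rangle
+\big([(mF'')(\varphi_i)+a\,m(\varphi_i)]\nabla\varphi_i,\nabla\zeta\big)\\
&\hspace{3.5cm}
+\big(m(\varphi_i)(\varphi_i\nabla a-\nabla J\ast\varphi_i),\nabla\zeta\big)
=(\varphi_iu_i,\nabla\zeta),
\end{align*}
for all $v\in V_{div}$, all $\zeta\in V$ and a.e. $t$. The following result
contains \cite[Theorem 4]{FGG}.

\begin{thm}\label{deg}
Assume (H1) and (D). Then \eqref{cd} holds with $R$ replaced by $0$. In
particular, weak solutions are unique.
\end{thm}

\begin{proof}
Equation \eqref{NS} follows from \eqref{k1}. We use the primitives of
\cite{GL,FGR,FGG}, namely
\[
\Gamma(s):=\int_0^sm(\sigma)\,d\sigma,\qquad
\beta(x,s):=\int_0^s(mF'')(\sigma)\,d\sigma+a(x)\Gamma(s).
\]
By the chain rule, $\beta_i:=\beta(\cdot,\varphi_i)\in L^2(0,T;V)$ and \eqref{CH}
holds with
\[
G_i:=\big(\varphi_im(\varphi_i)-\Gamma(\varphi_i)\big)\nabla a
-m(\varphi_i)\nabla J\ast\varphi_i .
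\]
We have $c_0\le\partial_s\beta\le C$ by (D). Moreover, $m$ is Lipschitz, and
$\varphi_i$, $\nabla a$ and $\nabla J\ast\varphi_i$ are bounded by $C$. This gives
\eqref{str}, so the proof of \eqref{cd} applies. The last term of \eqref{diff} is
now at most $C|\ov\varphi|\|\varphi\|\le CXY$. It is absorbed with the others, and
$R$ does not appear.
\end{proof}

\section{Conclusions}\label{Sec4}

The uniqueness and continuous dependence theorems of \cite{FGG} for constant
viscosity all follow from the single inequality \eqref{diff}. Apart from the term
due to a difference of masses, the potential and the mobility enter its estimate
only through the two properties \eqref{str}. Since $\psi$ is never required to lie
in $H^2(\Omega)$, the argument also applies to weak solutions in domains with
re-entrant corners, where the $H^2$ estimate for the Neumann problem fails
\cite{Gr}. The further results of \cite{FGG}, on variable viscosity and on
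attractors, have not been considered here.

\end{document}
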